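# SHARP RATES FOR ESTIMATING ENTROPIC TRANSPORT MAPS BETWEEN SUBGAUSSIAN DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

The entropic optimal transport map can be estimated at the parametric rate when both marginals are bounded. Its rate for general subgaussian marginals has remained open. We determine the minimax exponent by treating the map as a regression on a coarsened predictor. The answer depends on $\theta=K_1K_2/\varepsilon$, where $K_1,K_2$ are the subgaussian scales and $\varepsilon$ is the regularization parameter. The minimax mean squared error is of order $n^{-1}$ if and only if $\theta<1/2$, and in that case the empirical map attains this order with a dimension-free constant. For $\theta\ge1/2$ the minimax rate is $n^{-1/2-1/(4\theta)+o(1)}$ in every fixed dimension, and is again attained by the empirical map. If the dimension is unrestricted, the rate is $n^{-1/(2\theta)+o(1)}$. For $\theta>1/2$, every estimator fails to be $\sqrt n$-consistent at some fixed pair of distributions on the line.

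## 1. Introduction.

1.1. *Motivation and model.* This paper concerns estimation, from unpaired samples, of the regression function of an entropic transport plan. Given distributions $\mu,\nu$ on $\mathbb R^d$ and $\varepsilon>0$, let $\pi$ be the coupling of $\mu$ and $\nu$ that minimizes
$$\int\tfrac12|x-y|^2\,d\pi+\varepsilon\,\mathrm{KL}(\pi\,|\,\mu\otimes\nu).$$
The target is the entropic map $T(x)=\mathrm E_\pi(Y\mid X=x)$. We observe two independent i.i.d. samples, $X_1,\dots,X_n$ from $\mu$ and $Y_1,\dots,Y_n$ from $\nu$, with empirical measures $\mu_n$ and $\nu_n$.

A main attraction of entropic regularization is that it yields parametric rates. For the optimal cost, Mena and Niles-Weed [9] proved this for all subgaussian marginals. For the map, Rigollet and Stromme [12] obtained mean squared error $O(n^{-1})$ when both marginals are bounded. Other work in bounded settings includes del Barrio et al. [4], Goldfeld et al. [5], Stromme [14], González-Sanz, Nutz and Stromme [7] and Belomestny [1].

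Less is known for unbounded marginals. Masud et al. [8] obtained squared error $O(n^{-1/2})$ for subgaussian $\mu$ and bounded $\nu$. Werenski, Murphy and Aeron [16] obtained $O(n^{-1/3})$ for strongly log-concave $\nu$, and $L^1$ error $O(n^{-1/6})$ for two general subgaussian laws, leaving the true rate open. Recently Gonzalez and Mena [6] recovered the parametric rate when one marginal is subgaussian and the other has finite support.

We assume only that, for a fixed $M>1$,
$$\int e^{|x|^2/(2K_1^2)}\,d\mu\le M,\qquad\int e^{|y|^2/(2K_2^2)}\,d\nu\le M.\tag{1.1}$$
Every pair of subgaussian laws satisfies (1.1) for some $K_1,K_2,M$. Put $\theta=K_1K_2/\varepsilon$. Dividing the samples by $K_1$ and $K_2$ replaces $\varepsilon$ by $1/\theta$ and divides squared errors by $K_2^2$. From now on, therefore, $K_1=K_2=1$ and $\varepsilon=1/\theta$.

Our central finding is that the parametric rate for the cost does not extend to the map. It is lost at $\theta=1/2$, and we identify the exponent that replaces it.

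1.2. *Estimators.* We use the following facts (Nutz [10], Theorems 2.1 and 4.2). If the marginals have finite second moments, then $\pi$ is unique and its density with respect to $\mu\otimes\nu$ is
$$p(x,y)=\exp\{\theta\langle x,y\rangle-\varphi(x)-\psi(y)\},\tag{1.2}$$
with $\varphi\in L^1(\mu)$ and $\psi\in L^1(\nu)$. Conversely, any coupling with a density of this form, for measurable $\varphi$ and $\psi$, is optimal. We take the versions of the potentials for which $\int p(x,y)\,d\nu(y)=1$ for all $x$ and $\int p(x,y)\,d\mu(x)=1$ for all $y$.

Our starting point is an idea of Delaigle, Hall and Müller [3]. When a predictor equals a precise variable plus noise of known density $f_\delta$, the regression function is a ratio of two ordinary expectations. Sample means then estimate both at rate $\sqrt n$, without a bandwidth. The entropic map has this structure. If $f_\delta$ is the $\mathrm N(0,\theta^{-1}I)$ density and $d\lambda=e^{\theta|y|^2/2-\psi(y)}d\nu$, then
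$$T(x)=\frac{\int yf_\delta(x-y)\,d\lambda(y)}{\int f_\delta(x-y)\,d\lambda(y)}.$$
If $\psi$ were known, the method of [3] would give the estimator
$$\bar T_n(x)=\frac{\sum_jY_j\,p(x,Y_j)}{\sum_jp(x,Y_j)}=T(x)+\frac{G(x)}{1-a(x)},\tag{1.3}$$
where
$$a(x)=\int p(x,y)\,d(\nu-\nu_n)(y),\qquad G(x)=\int\{y-T(x)\}\,p(x,y)\,d(\nu_n-\nu)(y).$$
Let $b(y)=\int p(x,y)\,d(\mu-\mu_n)(x)$ be the analogue of $a$ for the reverse regression.

In practice $\psi$ is estimated. Let $\pi_n$ be the optimal coupling of $\mu_n$ and $\nu_n$, with potentials $\varphi_n,\psi_n$ and density $q$, extended to all $x,y$ as above. The empirical map, studied by Pooladian and Niles-Weed [11], is
$$T_n(x)=\int y\,q(x,y)\,d\nu_n(y).$$
We also use a variant $\tilde T_n$. Its value at $x$ is the value at $x$ of the empirical map computed with $X_1$ replaced by $x$.

We show that $T_n-\bar T_n$ is controlled by the denominator errors $a$ and $b$, and we find by how much these errors can be amplified. The same quantities appear in [12] as the gradient of the empirical dual problem, where bounded support keeps the amplification bounded.

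## 2. Asymptotic results.

For an estimator $\hat T$, define
$$\mathcal R_{n,d}(\hat T)=\sup_{\mu,\nu}\ \mathrm E\int|\hat T-T|^2\,d\mu,\qquad\mathcal R_{n,d}=\inf_{\hat T}\mathcal R_{n,d}(\hat T),$$
where the supremum is over pairs on $\mathbb R^d$ satisfying (1.1). Unless stated otherwise, $c$, $C$ and $n_0$ are positive constants depending only on $\theta$ and $M$, and $n\ge n_0$. Proofs are in Section 3.

2.1. *Case where $\theta<1/2$.* Here estimation of $\psi$ does not affect the rate.

THEOREM 1. *If $\theta<1/2$, then $\mathcal R_{n,d}(T_n)\le C/n$ for every $d$.*

The order is optimal, since for $\mu=\delta_0$ the problem is to estimate the mean of $\nu$. If one marginal is bounded, its scale in (1.1) can be made arbitrarily small by increasing $M$. The parametric rate therefore holds for every $\varepsilon$ when one marginal is bounded and the other is subgaussian. This includes the settings of [6], [8] and [12].

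2.2. *Case where $\theta\ge1/2$ and the dimension is fixed.* Put
$$\alpha=\frac12+\frac1{4\theta}.$$
Our main result is the following.

THEOREM 2. *If $\theta\ge1/2$ and $d\ge1$, then, with $C$ allowed to depend on $d$,*
$$c\,n^{-\alpha}\log n\le\mathcal R_{n,d}\le\mathcal R_{n,d}(T_n)\le n^{-\alpha}\exp(C\sqrt{\log n}).$$
*The lower bound holds even if $\mu$ is known.*

Thus $\mathcal R_{n,d}=O(n^{-1})$ exactly when $\varepsilon>2K_1K_2$. Since $\alpha>1/2$, the upper bound improves on the exponents in [8] and [16] for every fixed $\varepsilon$. Unlike [16], we do not track the dependence of the constants on $\varepsilon$. We also leave undetermined the subpolynomial factor between the two bounds.

The exponent has a heuristic explanation. Suppose each marginal has a cluster of mass $m=e^{-r^2/2}$ at distance $r$ from the origin. The plan exchanges mass of order $(me^{-\theta r^2})^{1/2}$ between the cluster and the bulk, whereas sampling perturbs the mass of the cluster by $(m/n)^{1/2}$. The exchange ceases to be estimable when $e^{\theta r^2}=n$, and it is then of size $n^{-\alpha}$. Distant clusters were used by Block et al. [2] to locate a threshold for the smoothed Wasserstein distance, and our examples borrow that device.

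The slow rate also occurs at fixed distributions.

THEOREM 3. *Let $\theta>1/2$, $d=1$ and $\eta>0$. For every sequence of estimators $\hat T_n$ there is a pair $(\mu,\nu)$ satisfying (1.1) such that, for infinitely many $n$,*
$$P\Big(\int|\hat T_n-T|^2\,d\mu>n^{-\alpha-\eta}\Big)\ge\frac14.$$

2.3. *Case where the dimension is unrestricted.* In high dimensions there is room for many clusters, and the exponent changes.

THEOREM 4. *If $\theta\ge1/2$, then*
$$c\,n^{-1/(2\theta)}\log n\le\sup_d\mathcal R_{n,d}\le\sup_d\mathcal R_{n,d}(\tilde T_n)\le n^{-1/(2\theta)}\exp(C\sqrt{\log n}).$$
*The lower bound holds for each $d\ge n^{1-1/(2\theta)}$.*

By exchangeability, the risk of $\tilde T_n$ equals $\mathrm E\int|T_n-T|^2\,d\mu_n$. The upper bound therefore also applies to $T_n$ at the sample points.

## 3. Proofs.

3.1. *Notation and auxiliary results.* Put $L=\log n$ and $R=(6L)^{1/2}$, and let $B_\rho$ be the closed ball of radius $\rho$ about the origin. Let $\mathcal E$ be the event that
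$$\int e^{|x|^2/8}\,d\mu_n\le2M,\qquad\int e^{|y|^2/8}\,d\nu_n\le2M.$$
Let $\mathcal E_1\subset\mathcal E$ be the event that, in addition, all observations lie in $B_R$ and
$$\int\min(e^{|x|^2/2},n)\,d\mu_n\le2L,\qquad\int\min(e^{|y|^2/2},n)\,d\nu_n\le2L.\tag{3.1}$$

We have $P(\mathcal E_1^c)\le Cn^{-2}$. For $\mathcal E$ this follows from a fourth moment bound, and for $B_R$ from a union bound. For (3.1), the inequality $e^t\le1+2t$ on $[0,1]$ shows that the exponential of each integral has mean at most $e^{2M}$.

Since $|T_n|\le\max_j|Y_j|$, and since $\mathrm E|T(X_1)|^8\le\mathrm E|Y_1|^8$, the integrated squared error of $T_n$, under $\mu$ or $\mu_n$, has fourth moment at most $CL^4$. By Hölder's inequality, $\mathcal E_1^c$ contributes at most $CLn^{-3/2}\le C/n$ to its mean. We may therefore work on $\mathcal E$ or on $\mathcal E_1$.

Fix $\rho_0\le C$ such that, on $\mathcal E$, the ball $B=B_{\rho_0}$ has mass at least $1/2$ under both $\mu_n$ and $\nu_n$. Define
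$$f=\varphi-\varphi_n,\qquad g=\psi-\psi_n,\qquad h(x,y)=f(x)+g(y)=\log\frac{q(x,y)}{p(x,y)},$$
$$J=\iint(q-p)\,h\,d\mu_n\,d\nu_n,\qquad H(x)=\int\{q(x,y)^{1/2}-p(x,y)^{1/2}\}^2\,d\nu_n(y).$$
Since $1-e^{-t}\ge t/(1+t)$ for $t\ge0$, and $(\sqrt q-\sqrt p)^2\le(q-p)\log(q/p)$,
$$J\ge\iint\frac{h^2\max(p,q)}{1+|h|}\,d\mu_n\,d\nu_n,\qquad J\ge\int H\,d\mu_n.\tag{3.2}$$

For $0<\rho\le R$, write $p=p^0+p^1$, where $p^0=p\,1_{B_\rho\times B_\rho}$. Split $a$, $b$ and $G$ correspondingly, and put
$$\chi(\rho)=\iint(p^0)^2\,d\mu\,d\nu,\qquad Q=\int|a^1|\,d\mu_n+\int|b^1|\,d\nu_n.$$
The variable $a^0(x)$ is a centered sample mean that is independent of $\mu_n$. Hence, for any nonrandom $\omega(x)\ge0$,
$$\mathrm E\int(a^0)^2\omega\,d\mu_n\le\frac1n\iint(p^0)^2\omega\,d\mu\,d\nu,\tag{3.3}$$
and likewise for $b^0$. Since $\pi\{(B_\rho\times B_\rho)^c\}\le2Me^{-\rho^2/2}$, we also have $\mathrm EQ\le8Me^{-\rho^2/2}$.

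The next three lemmas are proved in Section 3.6. The first follows an argument in [9].

LEMMA 1. *The additive constants in the potentials can be chosen so that, on $\mathcal E$, we have $\int_Bg\,d\nu_n=0$ and each $F\in\{\varphi,\psi,\varphi_n,\psi_n\}$ satisfies*
$$-C(1+|x|)\le F(x)\le C(1+|x|^2),\qquad|\nabla F(x)|\le C(1+|x|).$$
*In particular, $|T(x)|=|\nabla\varphi(x)|/\theta\le C(1+|x|)$.*

LEMMA 2. *We have*
$$J=\int fa\,d\mu_n+\int gb\,d\nu_n.\tag{3.4}$$
*For a sufficiently large constant $C_1$, put*
$$u(x)=\max\{e^{-\varphi(x)},e^{-\varphi_n(x)}\}\,e^{-C_1(1+|x|)},$$
*and define $v(y)$ in the same way from $\psi$ and $\psi_n$. Then, on $\mathcal E$, we have $u,v\le1$ and*
$$\int f^2u\,d\mu_n+\int g^2v\,d\nu_n\le CJ.\tag{3.5}$$

LEMMA 3. (i) *For $0<\rho\le R$,*
$$\mathrm E\Big(1_{\mathcal E_1}\int_{B_R}|\bar T_n-T|^2\,d\mu\Big)\le CR^2\{\chi(\rho)/n+e^{-\rho^2/2}\},$$
*and the same holds with $\mu_n$ in place of $\mu$.*

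(ii) *On $\mathcal E_1$, if $x,x'\in B_R$ and $|x-x'|\le1/R$, then $|T_n(x)-\bar T_n(x)|^2\le CR^2H(x')$.*

3.2. *Proof of Theorem* 1. For a sufficiently large constant $C_2$, put
$$W(x,y)=\exp\{2\theta|x||y|+C_2(1+|x|+|y|)\},\qquad\xi(y)=\int W(x,y)\,d\mu(x).$$
Since $\int e^{t|x|}d\mu\le Me^{t^2/2}$, we have $\xi(y)\le\exp\{2\theta^2|y|^2+C(1+|y|)\}$. As $2\theta^2<1/2$, it follows that $\int\xi^{1+\eta}\,d\nu\le C$ for some $\eta=\eta(\theta)>0$.

The ratio form of the estimator gives
$$e^{\varphi_n(x)}\{T_n(x)-T(x)\}=\int\{y-T(x)\}e^{\theta\langle x,y\rangle}(e^{-\psi_n}-e^{-\psi})(y)\,d\nu_n(y)+e^{\varphi(x)}G(x).$$
On $\mathcal E$ we have $|e^{-\psi_n}-e^{-\psi}|\le|g|\,v^{1/2}e^{C_1(1+|y|)}$. By Lemma 1, (3.5) and the Cauchy–Schwarz inequality,
$$|T_n(x)-T(x)|^2\le CJ\int W(x,y)\,d\nu_n(y)+e^{C(1+|x|)}|e^{\varphi(x)}G(x)|^2.$$
The last term has mean at most $n^{-1}\int W(x,y)\,d\nu(y)$, because $G(x)$ is a centered sample mean. After integrating over $x$ and using symmetry in the $Y_j$, it remains to show that
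$$\mathrm E\{1_{\mathcal E}\,J\,\xi(Y_1)\}\le C/n.\tag{3.6}$$

Separate the contribution of $Y_1$ by writing $a=a'+\{1-p(\cdot,Y_1)\}/n$. In (3.4), bound the terms involving $Y_1$ by Lemma 1, and the others by Cauchy–Schwarz and (3.5). Solving the resulting quadratic inequality in $J^{1/2}$ gives $J\le C(J_1+J_2)$ on $\mathcal E$, where
$$J_1=\int a'(x)^2e^{\varphi(x)+C_1|x|}\,d\mu_n+\frac1n\sum_{j\ge2}b(Y_j)^2e^{\psi(Y_j)+C_1|Y_j|},$$
$$J_2=\frac1n\int(1+|x|^2)\{1+p(x,Y_1)\}\,d\mu_n+\frac1n(1+|Y_1|^2)\,|b(Y_1)|.$$

The variable $J_1$ is independent of $Y_1$. By (1.2) and Lemma 1,
$$p\,(1+e^{\varphi}+e^{\psi})\le\exp\{\theta\langle x,y\rangle+C(1+|x|+|y|)\}.\tag{3.7}$$
The variance calculation behind (3.3) therefore gives
$$\mathrm EJ_1\le\frac Cn\int e^{\theta(|x|^2+|y|^2)/2+C(|x|+|y|)}\,d\pi\le\frac Cn.$$
The last step uses Cauchy–Schwarz, (1.1) and $\theta<1/2$.

Next, $\mathrm E(|b(Y_1)|\mid Y_1)\le2$, so
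$$\mathrm E\{J_2\,\xi(Y_1)\}\le\frac Cn\int(1+|x|^2+|y|^2)\,\xi(y)\,d(\pi+\mu\otimes\nu)\le\frac Cn,$$
by Hölder's inequality. This proves (3.6). $\square$

3.3. *Upper bounds in Theorems* 2 *and* 4. Write $A\lesssim A'$ if $A\le e^{C\sqrt L}A'$. Define $r$ and $m$ by
$$e^{\theta r^2}=n,\qquad m=e^{-r^2/2}=n^{-1/(2\theta)}.\tag{3.8}$$
Then $r\le R$, $nm\ge1$ and $(m/n)^{1/2}=n^{-\alpha}$. On $B_r\times B_r$,
$$e^{\theta\langle x,y\rangle}\le e^{(\theta-1/2)r^2}e^{|x||y|/2}\le\tfrac12nm\,(e^{|x|^2/2}+e^{|y|^2/2}).$$
Hence, by (1.1), and by (3.1) on $\mathcal E_1$,
$$\int_{B_r\times B_r}e^{\theta\langle x,y\rangle}\,d\pi\lesssim nm,\qquad\int_{B_r\times B_r}e^{\theta\langle x,y\rangle}\,d\pi_n\lesssim nm.\tag{3.9}$$
On $\mathcal E_1$ we have $|f|,|g|\le CL$ on $B_R$, and the factors $e^{-C_1(1+|x|)}$ in $u$ and $v$ can be absorbed in $\lesssim$.

*Theorem* 4. Take $\rho=r$. By (3.4) and (3.5), on $\mathcal E_1$,
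$$J\lesssim\int(a^0)^2e^{\varphi}\,d\mu_n+\int(b^0)^2e^{\psi}\,d\nu_n+Q.$$
By (3.3), (3.7) and (3.9), the right side has mean $\lesssim m$, and $\chi(r)\lesssim nm$. Now apply Lemma 3(i), Lemma 3(ii) with $x'=x$, and (3.2). They give $\mathrm E\int|T_n-T|^2\,d\mu_n\lesssim m$, and the left side is the risk of $\tilde T_n$.

*Theorem* 2. We first show that, on $\mathcal E_1$,
$$\int f^2\,d\mu_n+\int g^2\,d\nu_n\lesssim(nm)^{1/2}J+m.\tag{3.10}$$
This is a weak Poincaré inequality in the sense of Röckner and Wang [13]. Ordinary Poincaré inequalities were used for related purposes in [14].

The left side of (3.10) equals $\int h^2\,d\pi_n-2\int f(x)g(y)\,d\pi_n$. The first term is $\lesssim J$ by (3.2). By (3.1), the complement of $B_r\times B_r$ has $\pi_n$-mass at most $4Lm$, so it contributes $\lesssim m$ to the second term. Since $q^2e^{\varphi_n+\psi_n}=qe^{\theta\langle x,y\rangle}$, Cauchy–Schwarz gives
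$$\int_{B_r\times B_r}|fg|\,d\pi_n\le\Big(\int f^2e^{-\varphi_n}d\mu_n\int g^2e^{-\psi_n}d\nu_n\int_{B_r\times B_r}e^{\theta\langle x,y\rangle}\,d\pi_n\Big)^{1/2}.$$
By (3.5) and (3.9) this is $\lesssim(nm)^{1/2}J$, which proves (3.10).

Now take $\rho=R$, and allow constants to depend on $d$. Partition $B_R$ into at most $(CR^2)^d\lesssim1$ Borel cells of diameter at most $1/R$. If $x,x'$ lie in the same cell $I$ and $|y|\le R$, then $p(x,y)\le Cp(x',y)$ by Lemma 1. Integrating over $x'\in I$ gives $p(x,y)\mu(I)\le C$. Each cell therefore contributes at most $C$ to $\chi(R)$, and so $\chi(R)\lesssim1$.

Put $A^2=\int(a^0)^2d\mu_n+\int(b^0)^2d\nu_n$. Then $\mathrm EA^2\lesssim1/n$ by (3.3), and $\mathrm EQ\le Cn^{-3}$. By (3.4) and (3.10), on $\mathcal E_1$,
$$J\lesssim A\{(nm)^{1/4}J^{1/2}+m^{1/2}\}+Q.$$
Therefore $J\lesssim(nm)^{1/2}A^2+m^{1/2}A+Q$, and
$$\mathrm E(1_{\mathcal E_1}J)\lesssim(m/n)^{1/2}=n^{-\alpha}.\tag{3.11}$$

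It remains to pass from $\mu_n$ to $\mu$. Suppose a cell $I$ satisfies $\mu_n(I)\ge\mu(I)/2>0$. Averaging Lemma 3(ii) over the sample points $x'\in I$ gives
$$\int_I|T_n-\bar T_n|^2\,d\mu\le CR^2\int_IH\,d\mu_n.$$
Any other cell contributes at most $4R^2\mu(I)$, and Chebyshev's inequality gives $\mu(I)\,P\{\mu_n(I)<\mu(I)/2\}\le4/n$. Summing over cells, and using (3.2) and (3.11), we obtain
$$\mathrm E\Big(1_{\mathcal E_1}\int_{B_R}|T_n-\bar T_n|^2\,d\mu\Big)\lesssim n^{-\alpha}.$$
By Lemma 3(i), the corresponding error of $\bar T_n$ is $\lesssim1/n$. Finally, the region $|x|>R$ contributes at most $C\int_{|x|>R}|x|^2\,d\mu\lesssim n^{-3}$ on $\mathcal E_1$. $\square$

3.4. *Lower bounds in Theorems* 2 *and* 4. We prescribe the weights in the regression representation and let them determine $\nu$. Given $\mu$ and a discrete measure $V$, put
$$S(x)=\int e^{\theta\langle x,y\rangle}\,dV(y),\qquad\pi(dx,dy)=\mu(dx)\,\frac{e^{\theta\langle x,y\rangle}V(dy)}{S(x)},\tag{3.12}$$
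and let $\nu$ be the second marginal of $\pi$. The density of $\pi$ has the form (1.2), so $\pi$ is the optimal coupling of $\mu$ and $\nu$.

Let $r,m$ be as in (3.8), and let $N$ be an integer with $1\le N\le\min(d,nm)$. Put
$$z=m/N,\qquad w=(z/n)^{1/2},\qquad e^{\theta sr}=1/w,$$
where the last equation defines $s$. Then $1/n\le w\le z$, $Nw\le m$ and $0<s\le r$. Let $\kappa=\min\{1/8,(M-1)/4\}$, and let $e_1,\dots,e_N$ be orthonormal vectors. For $t\in\{1,2\}^N$, take
$$\mu=\{1-\kappa N(z+w)\}\delta_0+\kappa\sum_k(z\delta_{re_k}+w\delta_{se_k}),\qquad V_t=\delta_0+\kappa w\sum_kt_k\delta_{re_k}.$$
The measure $\mu$ does not depend on $t$. Write $S_t,\nu_t,T_t$ for the resulting objects, and put $\sigma_k=1+\kappa w\sum_{l\ne k}t_l\in[1,1+2\kappa]$. Then
$$1\le S_t(0)\le1+2\kappa,\qquad S_t(re_k)=\sigma_k+\kappa t_knw,\qquad S_t(se_k)=\sigma_k+\kappa t_k.$$
The mass sent to $re_k$ is at most $2\kappa w+\kappa(z+w)$, and at least the part that comes from $x=re_k$. Therefore
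$$\kappa^2z/2\le\nu_t(\{re_k\})\le4\kappa z.\tag{3.13}$$
Since $Nze^{r^2/2}=1$, both marginals satisfy (1.1).

Suppose $t$ and $t'$ differ only in coordinate $k$, and let $y\ne re_k$ be an atom of $V_t$. Then
$$\nu_t(\{y\})=V_t(\{y\})\int\frac{e^{\theta\langle x,y\rangle}}{S_t(x)}\,d\mu(x)\ge\tfrac12V_t(\{y\}),$$
and $V_{t'}(\{y\})=V_t(\{y\})$. For atoms $x\notin\{re_k,se_k\}$ of $\mu$, the value $S_t(x)\ge1$ changes by only $\kappa w$ when $t$ is replaced by $t'$. The atoms $re_k$ and $se_k$ are orthogonal to $y$. Under either hypothesis they contribute at most $z/(nw)+\kappa w\le2w$ to the integral. Hence
$$|\nu_t(\{y\})-\nu_{t'}(\{y\})|\le Cw\,\nu_t(\{y\}).$$
By conservation of mass, the change at $re_k$ is at most $Cw$. In view of (3.13), the squared Hellinger distance between $\nu_t$ and $\nu_{t'}$ is at most $Cw^2+Cw^2/z\le C/n$. The laws of the data under $t$ and $t'$ therefore have total variation distance at most $1-c$.

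On the other hand,
$$\langle T_t(se_k),e_k\rangle=\frac{r\kappa t_k}{\sigma_k+\kappa t_k}.$$
This is at most $\kappa r$ if $t_k=1$, and at least $4\kappa r/3$ if $t_k=2$. So any estimator yields a test for $t_k$ whose failure forces a loss of at least $\kappa w(\kappa r/6)^2$ at the atom $se_k$. As in Assouad's lemma (Tsybakov [15], Section 2.7), average over $t$. Each test then fails with probability at least $c$, and summing over $k$ gives
$$\mathcal R_{n,d}\ge cNwr^2=c\,(Nm/n)^{1/2}r^2.$$
Since $r^2=L/\theta$, the choices $N=1$ and $N=\lfloor nm\rfloor$ give the lower bounds in Theorems 2 and 4, respectively. $\square$

3.5. *Proof of Theorem* 3. We add clusters one at a time. Call $(\mu,V)$ admissible if both measures have finite support in $[0,\infty)$, if $V(\{0\})=1$, and if the marginals in (3.12) satisfy (1.1) strictly. The pair $(\delta_0,\delta_0)$ is admissible.

Let $(\mu^0,V^0)$ be admissible, with associated $S^0,\nu^0,T^0$. For $\zeta>0$, redefine $r,z,w$ by
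$$e^{\theta r^2}=n^{1+3\zeta},\qquad z=n^{-\zeta}e^{-r^2/2},\qquad w=n^{-\zeta}(z/n)^{1/2}.$$
Because $\theta>1/2$, we can fix $\zeta$ so small that
$$w\le n^{-\zeta}z,\qquad we^{\theta r^2}\ge n^{\zeta},\qquad w\ge n^{-\alpha-\eta}.$$
As $n\to\infty$, we have $1\le S^0\le n^{o(1)}$ on $[0,r]$, and $e^{\theta xr}=n^{o(1)}$ on the support of $\mu^0$. For large $n$ there is thus an $s\in(0,r)$ with $we^{\theta sr}=S^0(s)$. For $t=1,2$, put
$$\mu'=(1-z-w)\mu^0+z\delta_r+w\delta_s,\qquad V_t=V^0+tw\delta_r.$$

The atoms of $\mu^0$ send mass at most $wn^{o(1)}$ to $r$. The atom $x=r$ sends mass at most $zn^{o(1)}/(we^{\theta r^2})=wn^{-\zeta+o(1)}$ to points other than $r$. Hence each $\nu_t$ is within $wn^{o(1)}$, in total variation, of $(1-z)\nu^0+z\delta_r$, and has the same support. The squared Hellinger distance between $\nu_1$ and $\nu_2$ is therefore at most $w^2n^{o(1)}/z=o(1/n)$. The integrals in (1.1) change by $o(1)$, so both new pairs are admissible for large $n$.

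Now $T_t(s)=\{T^0(s)+tr\}/(1+t)$, and $T^0$ is bounded. Thus $T_2(s)-T_1(s)\ge r/7$ for large $n$. Since the two laws of the data merge in total variation, one of the two values of $t$ satisfies
$$P\{|\hat T_n(s)-T_t(s)|\ge r/14\}\ge1/3.$$
Retain that value, and repeat the construction with sample sizes $n_1<n_2<\cdots$.

At each step, the changes in $\mu$ and $\nu$ (in total variation), and in $S$ and $T$ (uniformly on bounded subsets of $[0,\infty)$), tend to zero as $n\to\infty$. If $n_k$ increases fast enough, the pairs converge to a pair of the form (3.12), which satisfies (1.1) by Fatou's lemma. We can also arrange that, for every $k$, the steps after the $k$th have three properties:

- They leave mass at least $w_k/2$ at $s_k$.
- They move $T(s_k)$ by at most $r_k/28$.
- They change the law of the samples of size $n_k$ by at most $1/12$ in total variation.

For the limiting pair, the loss at sample size $n_k$ is then at least $(w_k/2)(r_k/28)^2$ with probability at least $1/4$. This exceeds $n_k^{-\alpha-\eta}$ for large $k$. $\square$

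3.6. *Proofs of the lemmas.*

PROOF OF LEMMA 1. We use only that both marginals integrate $e^{|x|^2/8}$ to at most $2M$, so the argument applies also to $(\mu_n,\nu_n)$ on $\mathcal E$. Normalize so that $\int\varphi\,d\mu=\int\psi\,d\nu=\gamma$. Then
$$2\gamma=\theta\int\langle x,y\rangle\,d\pi-\mathrm{KL}(\pi\,|\,\mu\otimes\nu)\le C.$$
By Jensen's inequality,
$$\varphi(x)=\log\int e^{\theta\langle x,y\rangle-\psi(y)}\,d\nu\ge\theta\Big\langle x,\int y\,d\nu\Big\rangle-\gamma\ge-C(1+|x|),$$
and similarly for $\psi$. Inserting the bound for $\psi$ in the same formula, and using $t|y|\le|y|^2/8+2t^2$, gives $\varphi(x)\le C(1+|x|^2)$. The upper bound for $\psi$ is symmetric.

Each potential $F$ is smooth and convex, so $\langle\nabla F(x),x'\rangle\le F(x+x')-F(x)$. Taking the supremum over $|x'|=1+|x|$ gives the gradient bound. Finally, $|g|\le C$ on $B$. Adding a constant of size at most $C$ to $\psi_n$, and subtracting it from $\varphi_n$, achieves $\int_Bg\,d\nu_n=0$. $\square$

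PROOF OF LEMMA 2. For all $x$ and $y$,
$$\int(q-p)\,d\nu_n=a(x),\qquad\int(q-p)\,d\mu_n=b(y).$$
This gives (3.4). By Lemma 1, if $C_1$ is large enough then $u,v\le1$, and $\max(p,q)/(1+|h|)$ is at least $u(x)$ when $y\in B$ and at least $v(y)$ when $x\in B$.

Since $\int_Bg\,d\nu_n=0$, the value $f(x)$ is the $\nu_n$-average of $h(x,\cdot)$ over $B$. Thus $f(x)^2\le2\int_Bh^2\,d\nu_n$, and (3.2) yields $\int f^2u\,d\mu_n\le2J$.

Let $\bar f$ be the $\mu_n$-average of $f$ over $B$. As $u\ge c$ on $B$, we have $\bar f^2\le CJ$. The value $g(y)+\bar f$ is the $\mu_n$-average of $h(\cdot,y)$ over $B$, so in the same way $\int(g+\bar f)^2v\,d\nu_n\le2J$. Since $v\le1$, (3.5) follows. $\square$

PROOF OF LEMMA 3. (i) On $\mathcal E_1$ we have $|\bar T_n-T|\le CR$ on $B_R$. Treating the cases $|a|\le1/2$ and $|a|>1/2$ separately in (1.3) gives $|\bar T_n-T|\le2|G|+CR|a|$. Together these bounds imply
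$$|\bar T_n-T|^2\le C\{|G^0|^2+R^2(a^0)^2+R|G^1|+R^2|a^1|\}\quad\text{on }B_R.$$
The right side does not involve the $X_i$, so its expected integral over $B_R$ is the same under $\mu_n$ as under $\mu$. The first two terms are squares of centered sample means, and contribute at most $CR^2\chi(\rho)/n$. The last two contribute at most
$$CR\iint(R+|y|)\,p^1\,d\mu\,d\nu\le CR^2e^{-\rho^2/2}.$$

(ii) Put $\tilde p(y)=p(x,y)e^{f(x)-f(x')}$. Then
$$\frac{\tilde p(y)}{q(x,y)}=\frac{p(x',y)}{q(x',y)},$$
and $q(x,y)\le Cq(x',y)$ for $|y|\le R$ by Lemma 1. Hence
$$\int\{q(x,y)^{1/2}-\tilde p(y)^{1/2}\}^2\,d\nu_n(y)\le CH(x').$$
The function $q(x,\cdot)^{1/2}$ has norm one in $L^2(\nu_n)$, so rescaling $\tilde p^{1/2}$ to have norm one at most doubles its distance from $q(x,\cdot)^{1/2}$. The two resulting probability distributions are thus within $CH(x')^{1/2}$ in total variation. Both are supported in $B_R$, and their means are $T_n(x)$ and $\bar T_n(x)$. $\square$

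## REFERENCES

[1] BELOMESTNY, D. (2026). Uniform statistical convergence of empirical Sinkhorn potentials with exponential and polynomial dependence on the regularization parameter. arXiv:2608.29152.

[2] BLOCK, A., JIA, Z., POLYANSKIY, Y. and RAKHLIN, A. (2022). Rate of convergence of the smoothed empirical Wasserstein distance. arXiv:2205.02128.

[3] DELAIGLE, A., HALL, P. and MÜLLER, H.-G. (2007). Accelerated convergence for nonparametric regression with coarsened predictors. *Ann. Statist.* **35**.

[4] DEL BARRIO, E., GONZÁLEZ-SANZ, A., LOUBES, J.-M. and NILES-WEED, J. (2023). An improved central limit theorem and fast convergence rates for entropic transportation costs. *SIAM J. Math. Data Sci.* **5**.

[5] GOLDFELD, Z., KATO, K., RIOUX, G. and SADHU, R. (2024). Limit theorems for entropic optimal transport maps and Sinkhorn divergence. *Electron. J. Stat.* **18**.

[6] GONZALEZ, T. and MENA, G. (2026). Statistical rates for entropic optimal transport in the discrete to subGaussian regime. arXiv:2609.26647.

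[7] GONZÁLEZ-SANZ, A., NUTZ, M. and STROMME, A. J. (2026). Finite-sample bounds for regularized optimal transport. arXiv:2606.25947.

[8] MASUD, S. B., WERENSKI, M., MURPHY, J. M. and AERON, S. (2023). Multivariate soft rank via entropy-regularized optimal transport: Sample efficiency and generative modeling. *J. Mach. Learn. Res.* **24**.

[9] MENA, G. and NILES-WEED, J. (2019). Statistical bounds for entropic optimal transport: Sample complexity and the central limit theorem. *Adv. Neural Inf. Process. Syst.* **32**.

[10] NUTZ, M. (2022). *Introduction to Entropic Optimal Transport.* Lecture notes, Columbia Univ.

[11] POOLADIAN, A.-A. and NILES-WEED, J. (2021). Entropic estimation of optimal transport maps. arXiv:2109.12004.

[12] RIGOLLET, P. and STROMME, A. J. (2025). On the sample complexity of entropic optimal transport. *Ann. Statist.* **53**.

[13] RÖCKNER, M. and WANG, F.-Y. (2001). Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups. *J. Funct. Anal.* **185**.

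[14] STROMME, A. J. (2023). Minimum intrinsic dimension scaling for entropic optimal transport. arXiv:2306.03398.

[15] TSYBAKOV, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer, New York.

[16] WERENSKI, M., MURPHY, J. M. and AERON, S. (2023). Estimation of entropy-regularized optimal transport maps between non-compactly supported measures. arXiv:2311.11934.
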